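\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1}\quad}

\title{A Short Proof of the Hagedorn--Joye Expansion\\
for Non--Symmetric Hydrogen Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hagedorn and Joye that constructs
vibrational and rotational quasimodes, to all orders, for a molecule with a
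non--symmetric hydrogen bond. The vibrations in their model have energies of
three different orders. We multiply the Hamiltonian on both sides by a
diagonal operator that brings these orders together. One recursion then
produces the whole expansion, and the first anharmonic correction is the usual
second order formula.

Along the way we correct two of the energy coefficients and record a
hypothesis needed for the statement about multiplicities.
\end{abstract}

\section{Introduction}

Hagedorn and Joye \cite{HJ1,HJ2} introduced a variant of the
Born--Oppenheimer approximation for molecules with hydrogen bonds. This note
concerns their second paper. It treats a linear molecule $AHB$, such as
$FHCl^-$, whose proton is held mainly by $A$. The nuclei $A$ and $B$ have
masses of order $\eps^{-4}$, and the proton has mass of order $\eps^{-3}$. The
forces that resist bending and the motion of $B$ carry a factor of $\eps$.
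The main result, Theorem 2.1 of \cite{HJ2}, provides quasimodes of the nuclear
Hamiltonian to every order in $\eps^{1/4}$. The $A$--$H$ stretch, the bends,
and the $AH$--$B$ stretch enter the energy at orders $\eps^{3/2}$, $\eps^2$,
and $\eps^{5/2}$.

These three scales are the source of the difficulty. The leading operator has
infinitely degenerate eigenvalues, and the cubic term in the potential, of
order $\eps^{9/4}$, exceeds the smallest vibrational spacing. The proof in
\cite{HJ2}, which is the only one we know, solves the equations through order
$\eps^{11/4}$ one at a time. It continues with an induction that carries
partially determined pieces of four consecutive coefficients of the wave
function, together with a nested sequence of subspaces.

Our proof uses no result of \cite{HJ2}. It has three steps:
\begin{enumerate}
\item We remove the rotations by working with equivariant vector valued
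functions. The proton coordinates stay Cartesian, so no angles or singular
coefficients appear.
\item We replace $H-E$ by $\eps^{-5/2}\,T(H-E)T$, where $T$ is diagonal in the
oscillator basis and has entries $1$, $\eps^{1/4}$, and $\eps^{1/2}$. The
result is a regular perturbation of a diagonal operator with finite
dimensional kernel. This is the main simplification.
\item We solve the new problem with the recursion of ordinary degenerate
perturbation theory, which makes no reference to the three modes.
\end{enumerate}

The tools have a long history. The first step is the classical separation of
rotations, as in Hirschfelder and Wigner \cite{HW}. Diagonal scalings by
powers of a small parameter are used to find leading eigenvalue asymptotics of
finite matrices by Lidskii \cite{Li} and by Akian, Bapat, and Gaubert
\cite{ABG}. The closest version to our second step is the symmetric scaling of
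Usevich and Barthelm\'e \cite{UB}. The recursion in the third step is Bloch's
\cite{Bl}, and the diagonalization that follows it is a formal version of
Rellich's theorem; see \cite[Chapter II]{Ka} and \cite[Theorem 2.1]{BGV}.
Formal series constructions at a degenerate oscillator level with a single
scale can be found in \cite{KS,LR}. The powers of $\eps$ in the change of
variables and the use of a cutoff come from \cite{HJ2}. Our contribution is to
see that one scaling $T$ reduces the problem of \cite{HJ2} to the standard
one at all orders.

\medskip\noindent{\bf Remark}\quad
The statement in the May 2008 version of \cite{HJ2}, to which we refer
throughout, needs three small amendments. We list them after
Theorem~\ref{main}.

\medskip
Section \ref{S2} describes the model, separates the rotations, and states the
theorem. Section \ref{S3} contains the proof. In Section \ref{S4} we deduce the
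accompanying estimate for the molecule with its electrons.

\section{The Nuclear Hamiltonian and Its Semiclassical Scaling}\label{S2}

Let $\vec X$ point from $A$ to $H$, and let $\vec Y$ point from the center of
mass of $AH$ to $B$. Put $Y=|\vec Y|$, $X=\vec X\cdot\vec Y/Y$, and
$R=(|\vec X|^2-X^2)^{1/2}$. The Hamiltonian on $L^2(\R^6)$ is
\[
H(\eps)=-\frac{\eps^3}{2\mu_1}\,\Delta_{\vec X}
-\frac{\eps^4}{2\mu_2}\,\Delta_{\vec Y}+V_1(X)+\eps\,V_2(X,R,Y).
\]
For nuclear masses $\eps^{-4}m_A$, $\eps^{-3}m_H$, and $\eps^{-4}m_B$, the
scaled reduced masses $\mu_i=\mu_i(\eps)$ are given by
\[
\frac1{\mu_1}=\frac1{m_H}+\frac{\eps}{m_A},\qquad
\frac1{\mu_2}=\frac1{m_B}+\frac1{m_A+\eps\,m_H}.
\]
We assume that $V_1$ and $V_2$ are real and $C^\infty$ near a point
$(X_0,0,Y_0)$ with $Y_0>0$, and that their Taylor series there are
\begin{equation}\label{taylor}
V_1\sim a_0+\sum_{q\ge2}a_q(X-X_0)^q,\qquad
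V_2\sim\!\!\sum_{\substack{q+r+s\ge2,\ r+s\ge1\\ r\ \mathrm{even}}}\!\!
b_{q,r,s}(X-X_0)^qR^r(Y-Y_0)^s,
\end{equation}
with $a_2$, $b_{0,2,0}$, and $b_{0,0,2}$ positive. The hypotheses of
\cite[Theorem 2.1]{HJ2} include these. Its global hypotheses will not be
needed.

\step{Rotations.}
Fix integers $j\ge0$ and $|j_z|\le j$. Let $\rho$ be the irreducible unitary
representation of $SO(3)$ on $\C^{2j+1}$. Write $e^{isJ_a}$ for the image of
the rotation through the angle $s$ about the $a$-th axis. Then
$\sum_aJ_a^2=j(j+1)$, the matrix $J_3$ has orthonormal eigenvectors $v_k$ with
eigenvalues $k=-j,\dots,j$, and $J_1,J_2$ change $k$ by $\pm1$. Let
$L=-i\vec X\times\nabla_{\vec X}$ and $L'=-i\vec Y\times\nabla_{\vec Y}$.

Suppose $f\in C_0^\infty(\R^3\times(0,\infty);\C^{2j+1})$ satisfies
$L_3f=J_3f$. Equivalently, $f(g\vec X,Y)=\rho(g)f(\vec X,Y)$ for rotations $g$
about the third axis. Then
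\[
F(g\vec X,\,Yge_3)=Y^{-1}\rho(g)\,f(\vec X,Y),\qquad g\in SO(3),
\]
defines a smooth function on $\R^6$ with
$F(g\vec X,g\vec Y)=\rho(g)F(\vec X,\vec Y)$. Differentiation in $g$ gives
$(L_a+L_a')F=J_aF$. Consequently
\[
\cU f=\sqrt{(2j+1)/4\pi}\ \la v_{j_z},F\ra
\]
has total angular momentum quantum numbers $j$ and $j_z$. By Schur's
orthogonality relations, $\cU$ is an isometry from the norm of
$L^2(d\vec X\,dY)$ to that of $L^2(\R^6)$.

Since $L_a'$ commutes with $J_a-L_a$, we also have
$(L'_a)^2F=(J_a-L_a)^2F$. We insert this in
$\Delta_{\vec Y}=Y^{-1}\partial_Y^2\,Y-Y^{-2}\sum_a(L_a')^2$ and restrict to
$\vec Y=Ye_3$, where the term $a=3$ vanishes. As $H(\eps)$ commutes with
rotations, we obtain $H(\eps)\,\cU f=\cU H_jf$, with
\begin{equation}\label{Hj}
H_j=-\frac{\eps^3}{2\mu_1}\Delta_{\vec X}-\frac{\eps^4}{2\mu_2}\partial_Y^2
+\frac{\eps^4}{2\mu_2Y^2}\sum_{a=1}^2(J_a-L_a)^2+V_1(X_3)+\eps V_2(X_3,R,Y).
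\end{equation}
Here $R^2=X_1^2+X_2^2$. The operator $H_j$ is symmetric. It commutes with
$L_3-J_3$, because $L-J$ obeys the angular momentum commutation relations.

\step{Scaling.}
Put $t=\eps^{1/4}$ and
\begin{align*}
\omega_1&=\sqrt{2a_2/\mu_1},&
\omega_2&=\sqrt{2b_{0,2,0}/\mu_1},&
\omega_3&=\sqrt{2b_{0,0,2}/\mu_2},\\
\alpha_1&=(2a_2\mu_1)^{-1/4},&
\alpha_2&=(2b_{0,2,0}\mu_1)^{-1/4},&
\alpha_3&=(2b_{0,0,2}\mu_2)^{-1/4}.
\end{align*}
These are smooth functions of $t^4$. We pass unitarily to variables
$(x,u,y)\in\R\times\R^2\times\R$ by
\begin{equation}\label{scale}
X_3=X_0+t^3\alpha_1x,\qquad (X_1,X_2)=t^2\alpha_2u,\qquad
Y=Y_0+t^3\alpha_3y.
\end{equation}
Let $N_1=\frac12(-\partial_x^2+x^2-1)$, $N_2=\frac12(-\Delta_u+|u|^2-2)$, and
$N_3=\frac12(-\partial_y^2+y^2-1)$ be the three number operators. The operator
$L_3$ keeps its form, while
\[
t^2L_1=iX_0\alpha_2^{-1}\partial_{u_2}+O(t),\qquad
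t^2L_2=-iX_0\alpha_2^{-1}\partial_{u_1}+O(t).
\]
The term of $\eps V_2$ with coefficient $b_{q,r,s}$ is of order
$t^{4+3q+2r+3s}$. Taylor expansion of (\ref{Hj}) in $t$ therefore gives
\begin{equation}\label{series}
H_j\sim a_0+t^6\omega_1\big(N_1+\tfrac12\big)+t^8\omega_2(N_2+1)
+t^{10}\omega_3\big(N_3+\tfrac12\big)+\sum_{l\ge9}t^lW_l .
\end{equation}
Each $W_l$ is a symmetric differential operator with polynomial matrix
coefficients, and it commutes with $L_3-J_3$. The first four are
\begin{equation}\label{W}
\begin{aligned}
W_9&=a_3\alpha_1^3x^3,&
W_{11}&=\alpha_2^2|u|^2\,(b_{1,2,0}\alpha_1x+b_{0,2,1}\alpha_3y),\\
W_{10}&=b_{1,0,1}\alpha_1\alpha_3\,xy,\quad&
W_{12}&=a_4\alpha_1^4x^4+b_{0,4,0}\alpha_2^4|u|^4
-\frac{X_0^2}{2\mu_2Y_0^2\alpha_2^2}\,\Delta_u .
\end{aligned}
\end{equation}
Here and below, $\mu_i$, $\omega_i$, and $\alpha_i$ are evaluated at $\eps=0$
when they occur in a Taylor coefficient.

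\begin{theorem}[Hagedorn--Joye]\label{main}
Assume (\ref{taylor}). Fix $j$, $j_z$, integers $n,m,p\ge0$, and an integer
$k$ with $|k|\le j$. Put $\nu=2m+|k|$. There are real numbers
$\cE_{l/4}=O(1)$ and functions $\psi_{l/4}\in C_0^\infty(\R^6)$, with angular
momentum quantum numbers $j,j_z$ and $\|\psi_{l/4}\|=O(1)$, such that for
every $N$,
\[
\Psi_{N/4}=\sum_{l=0}^N\eps^{l/4}\psi_{l/4}\qquad\text{and}\qquad
E_{N/4}=\sum_{l=0}^N\eps^{l/4}\cE_{l/4}
\]
satisfy $\|\Psi_{N/4}\|=1+O(\eps^{1/4})$ and
\begin{equation}\label{estimate}
\big\|(H(\eps)-E_{N/4})\,\Psi_{N/4}\big\|\le C_N\,\eps^{(N+1)/4}
\qquad\text{as }\eps\to0.
\end{equation}
They have the following further properties.

\smallskip\noindent{\rm(a)} We have $\cE_0=a_0$, $\ \cE_{l/4}=0$ for
$l=1,2,3,4,5,7,9,11$, and
\[
\cE_{6/4}=\omega_1\big(n+\tfrac12\big),\qquad
\cE_{8/4}=\omega_2(2m+|k|+1),\qquad
\cE_{10/4}=\omega_3\big(p+\tfrac12\big).
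\]
The other coefficients do not depend on $\eps$. With $\mu_i=\mu_i(0)$,
\begin{equation}\label{E3}
\begin{aligned}
\cE_{12/4}={}&-\frac{a_3^2\,(30n^2+30n+11)}{32\,\mu_1a_2^2}
+\frac{3a_4\,(2n^2+2n+1)}{8\,\mu_1a_2}
-\frac{b_{0,2,1}^2\,(\nu+1)^2}{8\,\mu_1b_{0,2,0}\,b_{0,0,2}}\\
&+\frac{b_{0,4,0}\,\big(3(\nu+1)^2+1-k^2\big)}{4\,\mu_1b_{0,2,0}}
+\frac{\mu_1X_0^2}{\mu_2Y_0^2}\,\sqrt{\frac{b_{0,2,0}}{2\mu_1}}\ (\nu+1).
\end{aligned}
\end{equation}

\noindent{\rm(b)} The rotational energy enters at order $\eps^{16/4}$: the
numbers $\cE_{l/4}$ with $l<16$, and $\cE_{16/4}-j(j+1)/(2\mu_2(0)Y_0^2)$, do
not depend on $j$ or $j_z$.

\smallskip\noindent{\rm(c)} For fixed $j$ and $j_z$, quasimodes with
different labels $(n,m,k,p)$ are orthogonal up to $O(\eps^{1/4})$. If
$b_{0,4,0}\ne0$ and $N\ge12$, the quasienergies with $k=0$ are simple, and
those with $k\ne0$ have multiplicity at most $2$.
\end{theorem}

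\noindent{\bf Remarks}\quad The statement differs from the one printed in
\cite{HJ2} at three points. The last paragraph of Section \ref{S3} shows that
the first two changes are forced.
\begin{enumerate}
\item Our $\cE_{6/4}$, $\cE_{8/4}$, and $\cE_{10/4}$ contain the masses
$\mu_i(\eps)$, where \cite{HJ2} has their limits. Expanding the $\omega_i$ in
$\eps$ gives a series with constant coefficients. Through order $\eps^3$, the
only effect is to add $\frac{m_H}{2m_A}\cE_{6/4}$ to $\cE_{10/4}$ and
$\frac{m_H}{2m_A}\cE_{8/4}$ to $\cE_{12/4}$. These terms come from the operator
called $\eps^4D(\eps)$ in \cite{HJ2}. It is counted there as being of order
$\eps^4$, but after scaling it contains $\eps^{5/2}\partial_x^2$ and
$\eps^3\Delta_u$.
\item The last term of (\ref{E3}) has $\mu_1X_0^2$ where \cite{HJ2} has $X_0$.
The other four terms agree with those of \cite{HJ2}.
\item The condition $b_{0,4,0}\ne0$ is used in the proof in \cite{HJ2} but is
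absent from the statement. Without it, the three states with $\nu=j=2$ and
given $n,p$ have the same $E_{12/4}$. We need it only for the last sentence
of (c).
\end{enumerate}

\section{Perturbation Theory for the Nuclei}\label{S3}

Until Section \ref{S32}, all series in $t$ are formal. Let $\cV$ be the space
of functions that satisfy $L_3f=J_3f$ and are $\C^{2j+1}$--valued polynomials
times $e^{-(x^2+|u|^2+y^2)/2}$. The coefficients of (\ref{series}) are
symmetric operators from $\cV$ to $\cV$. Multiplying the joint eigenfunctions
of $N_1,N_2,L_3,N_3$ by the appropriate $v_k$ gives an orthonormal algebraic
basis of $\cV$:
\[
|n,\nu,k,p\ra,\qquad n,\nu,p\ge0,\qquad
k\in K_\nu=\{k:\ |k|\le\min(\nu,j),\ \ k\equiv\nu \bmod 2\}.
\]
Fix $n,\nu,p$ with $K_\nu$ nonempty. Let $Z$ be the span of the vectors
$|n,\nu,k,p\ra$, $k\in K_\nu$, and let $P$ be the orthogonal projection onto
$Z$. We look for solutions of
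\begin{equation}\label{eig}
H_jf=(E^h+t^{10}\lambda)f,\qquad
E^h=a_0+t^6\omega_1\big(n+\tfrac12\big)+t^8\omega_2(\nu+1)
+t^{10}\omega_3\big(p+\tfrac12\big).
\end{equation}

Let $Q$, $Q'$, and $\Pi$ be the spectral projections for the conditions
\[
Q:\ N_1\ne n,\qquad Q':\ N_1=n,\ N_2\ne\nu,\qquad \Pi:\ N_1=n,\ N_2=\nu.
\]
Their sum is the identity. Define
\begin{equation}\label{T}
T=t^2Q+t\,Q'+\Pi,\qquad \cA=t^{-10}\,T(H_j-E^h)\,T,\qquad \cB=T^2.
\end{equation}
Since $T$ is injective on $\cV[[t]]$, the series $f=T\varphi$ solves
(\ref{eig}) whenever
\begin{equation}\label{pencil}
\cA\varphi=\lambda\,\cB\varphi .
\end{equation}
We now check that $\cA$ has no negative powers of $t$ and compute what we
need of its first coefficients.

\step{Orders $\eps^{l/4}$ for $l\le10$.}
The harmonic terms in (\ref{series}) contribute to $\cA$ a diagonal operator
that vanishes on $Z$ and equals
\[
\cA_0+O(t^2),\qquad
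\cA_0=\omega_1(N_1-n)\,Q+\omega_2(N_2-\nu)\,Q'+\omega_3(N_3-p)\,\Pi .
\]
The operators $W_9$ and $W_{10}$ are odd in $x$, so $(1-Q)W_l(1-Q)=0$ for
$l=9,10$. Each surviving term of $TW_9T$ or $TW_{10}T$ thus contains a factor
$t^2Q$. It follows that $\cA=\cA_0+t\cA_1+t^2\cA_2+\cdots$, with
\[
\cA_1=QW_9\Pi+\Pi W_9Q+\Pi W_{11}\Pi .
\]
Because $TP=P$, we also have $P\cA_lP=PW_{10+l}P$ for $l\ge1$.

The operator $\cA_0$ is diagonal in our basis, and its kernel is exactly $Z$.
Let $S$ be its reduced resolvent, which vanishes on $Z$ and inverts $\cA_0$ on
the other basis vectors.

\step{Order $\eps^{11/4}$.}
Each term of $W_{11}$ is odd in $x$ or in $y$. Hence $P\cA_1P=0$.

\step{Order $\eps^{12/4}$.}
We claim that for $z=|n,\nu,k,p\ra$,
\begin{equation}\label{second}
\la z,(\cA_2-\cA_1S\cA_1)z\ra\quad\text{equals the right side of (\ref{E3}).}
\end{equation}
In terms of the usual ladder operators, $x=(a+a^*)/\sqrt2$, and likewise for
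$y$. Also
\[
|u|^2=N_2+1+(a_+a_-+a_+^*a_-^*),\qquad
-\Delta_u=N_2+1-(a_+a_-+a_+^*a_-^*),
\]
where $a_\pm^*a_\pm=\frac12(N_2\pm L_3)$. In particular
$\Pi|u|^2z=(\nu+1)z$, so
\[
\cA_1z=a_3\alpha_1^3\,x^3z+b_{0,2,1}\alpha_2^2\alpha_3(\nu+1)\,yz .
\]
The first summand lies in the range of $Q$, and the second in that of $\Pi$.
Therefore the left side of (\ref{second}) is
\[
\la z,W_{12}z\ra-\frac{a_3^2\alpha_1^6}{\omega_1}\la x^3z,(N_1-n)^{-1}x^3z\ra
-\frac{b_{0,2,1}^2\alpha_2^4\alpha_3^2(\nu+1)^2}{\omega_3}
\la yz,(N_3-p)^{-1}yz\ra .
\]
The ladder operators give
\begin{align*}
\la x^3z,(N_1-n)^{-1}x^3z\ra
&=\tfrac1{24}\big[(n+1)(n+2)(n+3)-n(n-1)(n-2)\big]
+\tfrac98\big[(n+1)^3-n^3\big]\\
&=\tfrac18(30n^2+30n+11),\\
\la yz,(N_3-p)^{-1}yz\ra&=\tfrac12(p+1)-\tfrac12p=\tfrac12,\\
\la z,|u|^4z\ra&=(\nu+1)^2+\tfrac14(\nu^2-k^2)+\tfrac14\big((\nu+2)^2-k^2\big)\\
&=\tfrac12\big(3(\nu+1)^2+1-k^2\big),
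\end{align*}
as well as $\la z,x^4z\ra=\frac34(2n^2+2n+1)$ and
$\la z,-\Delta_uz\ra=\nu+1$. Inserting (\ref{W}) and the values of $\alpha_i$
and $\omega_i$ proves (\ref{second}).

\subsection{The Expansion to All Orders}

Equation (\ref{pencil}) is covered by the following general fact.

\begin{lemma}\label{RS}
Let $\cA$ and $\cB$ be formal power series whose coefficients are symmetric
operators on an inner product space $\cV$. Suppose $Z=\ker\cA_0$ has finite
dimension $d\ge1$, that $\cV=Z\oplus\cA_0\cV$, and that $\cB_0$ is the identity
on $Z$. Then (\ref{pencil}) has $d$ solutions $\varphi\in\cV[[t]]$,
$\lambda\in\R[[t]]$, whose leading terms $\varphi(0)$ form an orthonormal
basis of $Z$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $Z$. Let $S$ vanish on $Z$ and
invert $\cA_0$ on $\cA_0\cV$, so that $\cA_0S=1-P$. We first solve
\begin{equation}\label{bloch}
\cA\,\Omega=\cB\,\Omega\,\Lambda
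\end{equation}
for series with coefficients $\Omega_l:Z\to\cV$ and $\Lambda_l:Z\to Z$. Take
$\Omega_0$ to be the inclusion and $\Lambda_0=0$. At order $t^l$, equation
(\ref{bloch}) reads $\cA_0\Omega_l+\Gamma_l=\Lambda_l$, where $\Gamma_l$
involves only earlier coefficients. It is solved by
\begin{equation}\label{rec}
\Lambda_l=P\Gamma_l,\qquad\Omega_l=-S\Gamma_l,\qquad
\Gamma_l=\sum_{q=1}^l\cA_q\Omega_{l-q}
-\sum_{\substack{q+r+s=l\\0<s<l}}\cB_q\Omega_r\Lambda_s .
\end{equation}
It now suffices to find $d$ solutions of $\Lambda c=\lambda c$, with
$c\in Z[[t]]$, $\lambda$ real, and the $c(0)$ orthonormal. We can then take
$\varphi=\Omega c$.

We argue by induction on $d$. The series $M=\Omega^*\cB\Omega=I+O(t)$ and
$M\Lambda=\Omega^*\cA\Omega$ have Hermitian coefficients. So $\Lambda$ is a
product of two Hermitian series, and
$\kappa=d^{-1}\operatorname{tr}\Lambda$ is real. If $\Lambda=\kappa I$, as
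happens when $d=1$, any orthonormal basis will do. Otherwise
$\Lambda-\kappa I=t^s\Lambda'$ with $\Lambda'(0)\ne0$. Since $M\Lambda'$ is
Hermitian, $\Lambda'(0)$ is Hermitian. It is also traceless, so its
eigenspaces have dimension less than $d$. For each of its eigenvalues $e$,
apply the lemma inductively to the pair $M(\Lambda'-e)$, $M$ on $Z$. This
gives solutions of $(\Lambda'-e)c=\lambda'c$, with $\lambda'$ real, whose
leading terms form an orthonormal basis of that eigenspace. Taken together,
these are the required eigenvectors of $\Lambda$.
\end{proof}

\begin{prop}\label{formal}
Equation (\ref{eig}) has solutions $f\in\cV[[t]]$, $\lambda=\lambda_k\in\R[[t]]$,
indexed by $k\in K_\nu$, whose leading terms $f(0)$ form an orthonormal basis
of $Z$. We have $\lambda_k=t^2\cE_{12/4}+O(t^3)$, with $\cE_{12/4}$ given by
(\ref{E3}). Modulo $t^7$, the series $\lambda_k-t^6j(j+1)/(2\mu_2Y_0^2)$ does
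not depend on $j$.
\end{prop}

\begin{proof}
Apply Lemma \ref{RS} to (\ref{T}) and put $f=T\varphi$. Then
$f(0)=\varphi(0)$. It remains to identify the eigenvalues of $\Lambda$. By
(\ref{rec}), $\Lambda_1=P\cA_1P=0$ and $\Lambda_2=P(\cA_2-\cA_1S\cA_1)P$.

The angular term in (\ref{Hj}) is
\[
\frac{t^{16}}{2\mu_2Y^2}\,\Big\{(L_1^2+L_2^2-J_3^2)\ -\ 2(J_1L_1+J_2L_2)\ +\
j(j+1)\Big\}.
\]
Apart from the last two summands here, every ingredient of $\cA$, $\cB$, $P$,
and $S$ preserves $k$ and acts on vectors with a given $k$ independently of
$j$. The middle summand, the Coriolis term, changes $k$ by $\pm1$. It is
$O(t^{14})$, so it affects $\cA_l$ only for $l\ge4$. The last summand first
affects $\cA_6$.

By (\ref{rec}), $\Lambda_l$ is a sum of products of $P$, $S$, and coefficients
of $\cA$ and $\cB$ whose indices add up to $l$. For $l\le6$, such a product
has at most one Coriolis factor. If it has one, it changes the parity of $k$,
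and so it vanishes as a map from $Z$ to $Z$. Hence $\Lambda$ is diagonal
modulo $t^7$. Its diagonal entries $d_k$ depend on $j$ only through
$P\cA_6P$, which contains the term $j(j+1)/(2\mu_2Y_0^2)$. By (\ref{second}),
$d_k=t^2\cE_{12/4}+O(t^3)$.

The matrix formed by the leading terms of the eigenvectors $c$ of $\Lambda$
has nonzero determinant. We can therefore label them $c_k$, $k\in K_\nu$, so
that the $k$-th entry of $c_k(0)$ is nonzero. The $k$-th entry of
$\Lambda c_k=\lambda_kc_k$ then shows that $\lambda_k=d_k$ modulo $t^7$.
\end{proof}

\subsection{Localization Near the Minimum}\label{S32}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solution $f=\sum_lt^lf_l$, $\lambda_k$ from Proposition
\ref{formal}. Define $\cE_{l/4}$ by (a) for $l\le10$, and as the coefficient
of $t^l$ in $t^{10}\lambda_k$ for $l\ge11$. Statements (a) and (b) follow from
the proposition, since $H_j$ does not involve $j_z$.

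Choose a function $\eta(\vec X,Y)\in C_0^\infty$ that is independent of
$\eps$, invariant under rotations about the third axis, and equal to $1$ near
$(X_0e_3,Y_0)$. Take its support so small that $Y>0$ and the potential is
smooth there. Using the unitary identification (\ref{scale}), set
$\psi_{l/4}=\cU(\eta f_l)$. With $f^{(N)}=\sum_{l\le N}t^lf_l$, the left side
of (\ref{estimate}) is the norm of
\[
\eta\,(H_j-E_{N/4})f^{(N)}+[H_j,\eta]\,f^{(N)} .
\]
By Taylor's theorem, on the support of $\eta$, each coefficient of
$H_j-E_{N/4}$ differs from its Taylor polynomial of degree $N$ in $t$ by at
most $t^{N+1}$ times a fixed polynomial in $|x|,|u|,|y|$. When these Taylor
polynomials act on $f^{(N)}$, the terms of degree at most $N$ cancel by
(\ref{eig}). Since each $f_l$ is a polynomial times a Gaussian, the first
summand has norm $O(t^{N+1})$. The coefficients of $[H_j,\eta]$ are
polynomially bounded and supported where $|(x,u,y)|\ge c\,t^{-2}$, with $c>0$.
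So the second summand is $O(t^\infty)$. This proves (\ref{estimate}).

For the same reason $(1-\eta)f_l=O(t^\infty)$. As the labels vary, the leading
terms $f_0$ form an orthonormal basis of $\cV$. This gives the assertions
about norms and orthogonality. If two quasienergies with $N\ge12$ agree up to
$O(t^{13})$, the orders $t^6$, $t^8$, and $t^{10}$ show in turn that they have
the same $n$, $\nu$, and $p$. If $b_{0,4,0}\ne0$, then (\ref{E3}) shows that
they have the same $k^2$. This proves (c).
\end{proof}

No other quasimodes of this type have been missed. Suppose
$\|(H(\eps)-E')\Psi'\|=O(t^{13})$ and $\Psi'=\cU(\eta f')+o(1)$ in norm, with
$0\ne f'\in\cV$. By the symmetry of $H(\eps)$, each of our quasimodes
satisfies $(E'-E_{12/4})\la\Psi_{12/4},\Psi'\ra=O(t^{13})$. Hence $f'$ is a
combination of those leading terms $f_0$ for which $E_{12/4}=E'+O(t^{13})$.
Thus the energies in (a) are uniquely determined, and the multiplicities in
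(c) count all such quasimodes.

\section{Adding the Electrons}\label{S4}

For completeness we deduce the estimate of \cite[Theorem 4.1]{HJ2}. The idea
for the correction term is taken from there. We state the smoothness
hypothesis in Cartesian coordinates.

Let $h(\vec X,\vec Y)$ be a real self-adjoint electron Hamiltonian. Assume
that near the sphere $\Sigma=\{(X_0e,Y_0e):|e|=1\}$ its resolvent is smooth in
$(\vec X,\vec Y)$, and that it has the simple isolated eigenvalue
$V_1+\eps_0V_2$, for a fixed $\eps_0>0$. Define $h_\eps$ by changing this one
eigenvalue to $V_\eps=V_1+\eps V_2$.

A thin tube around $\Sigma$ is simply connected, so on it we can choose a
smooth real normalized eigenvector $\chi$. Its first derivatives are
orthogonal to $\chi$. Let $r_\eps$ equal $(h-V_\eps)^{-1}$ on $\chi^\perp$ and
zero on $\chi$. Since $V_2=0$ on $\Sigma$, a thin enough tube makes $r_\eps$
and its derivatives bounded uniformly for small $\eps$. Let $\zeta$ be the
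normalization of $\Psi_{11/4}$, with the cutoff supported in this tube. Write
$\cT$ for the kinetic part of $H(\eps)$.

\begin{theorem}
Let $E=a_0+\eps^{3/2}\cE_{6/4}+\eps^2\cE_{8/4}+\eps^{5/2}\cE_{10/4}$ and
\[
\Phi=\zeta\chi+\xi,\qquad
\xi=\frac{\eps^3}{\mu_1}\,r_\eps\big(\nabla_{\vec X}\zeta\cdot
\nabla_{\vec X}\chi\big).
\]
Then $\|\Phi\|=1+O(\eps^{9/4})$ and $\|(\cT+h_\eps-E)\Phi\|\le C\eps^3$.
\end{theorem}

\begin{proof}
The term $(h_\eps-V_\eps)\xi$ cancels the cross term in
$\Delta_{\vec X}(\zeta\chi)$. What remains is
\[
(\cT+h_\eps-E)\Phi=\chi\,(H(\eps)-E)\zeta+\zeta\,\cT\chi
-\frac{\eps^4}{\mu_2}\nabla_{\vec Y}\zeta\cdot\nabla_{\vec Y}\chi
+(\cT+V_\eps-E)\,\xi .
\]
By (\ref{scale}), the derivatives of $\zeta$ of order $s$ have norm
$O(t^{-3s})$, even after multiplication by a polynomial in $|x|,|u|,|y|$. On
the support of $\zeta$, the function $V_\eps-E$ is bounded by $t^6$ times such
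a polynomial. Hence $\|\xi\|=O(t^9)$. Using (\ref{estimate}) for the first
term, we find that the four terms above are $O(t^{12})$, $O(t^{12})$,
$O(t^{13})$, and $O(t^{15})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} M.~Akian, R.~Bapat, and S.~Gaubert, Min-plus methods in
eigenvalue perturbation theory and generalised Lidskii--Vishik--Ljusternik
theorem, arXiv:math/0402090.

\bibitem{Bl} C.~Bloch, Sur la th\'eorie des perturbations des \'etats li\'es,
{\it Nuclear Phys.} {\bf 6} (1958), 329--347.

\bibitem{BGV} A.~Bourebai, K.~Ghomari, and S.~V\~u Ng\d{o}c, Semiclassical
Birkhoff--Gustavson normal forms and spectral asymptotics for nearly resonant
Schr\"odinger operators, arXiv:2410.11440.

\bibitem{HJ1} G.~A.~Hagedorn and A.~Joye, A mathematical theory for
vibrational levels associated with hydrogen bonds I: The symmetric case,
arXiv:math-ph/0607056.

\bibitem{HJ2} G.~A.~Hagedorn and A.~Joye, A mathematical theory for
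vibrational levels associated with hydrogen bonds II: The non--symmetric case,
arXiv:0805.4526 (May 2008).

\bibitem{HW} J.~O.~Hirschfelder and E.~Wigner, Separation of rotational
coordinates from the Schr\"odinger equation for $N$ particles, {\it Proc. Nat.
Acad. Sci. USA} {\bf 21} (1935), 113--119.

\bibitem{Ka} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{KS} M.~Klein and E.~Schwarz, An elementary approach to formal WKB
expansions in $\R^n$, {\it Rev. Math. Phys.} {\bf 2} (1990), 441--456.

\bibitem{Li} V.~B.~Lidskii, Perturbation theory of non-conjugate operators,
{\it USSR Comput. Math. Math. Phys.} {\bf 6} (1966), 73--85.

\bibitem{LR} M.~Ludewig and E.~Rosenberger, Asymptotic eigenfunctions for
Schr\"odinger operators on a vector bundle, arXiv:1309.4178.

\bibitem{UB} K.~Usevich and S.~Barthelm\'e, Computing asymptotic eigenvectors
and eigenvalues of perturbed symmetric matrices, arXiv:2407.17047.

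\end{thebibliography}

\end{document}
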